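\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}

\begin{document}

\begin{center}
{\Large Expansions of mean-periodic functions converge\\ without Abel summation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
L.~Schwartz proved that a mean-periodic function is recovered from its exponential series by a grouping of terms followed by Abel summation. We show that for smooth functions the grouping alone suffices, whatever the spectrum. Along a set of radii of lower density arbitrarily close to one, the series is equiconvergent with the Fourier integral. On an interval, the grouped series converges at all points whose distance from the endpoints exceeds the mean period, and this margin is sharp.
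\end{abstract}

\section{Introduction}

Let $\Lambda\subset\mathbb C$ be a set without finite limit points, each $\lambda\in\Lambda$ having a multiplicity $m(\lambda)\in\mathbb N$. We denote by $\Exp\Lambda$ the linear span of the monomials $t^je^{i\lambda t}$, $0\le j<m(\lambda)$. For an open interval $I$, finite or not, $\E_\Lambda(I)$ is the closure of $\Exp\Lambda$ in $C^\infty(I)$. Our only assumption on $\Lambda$ is that some non-zero compactly supported distribution annihilates $\Exp\Lambda$. The infimum $L$ of the lengths of the segments supporting such distributions is the {\it mean period} of $\Lambda$.

By the theorem of L.~Schwartz \cite{Schw}, the proper closed translation-invariant subspaces of $C^\infty(\R)$ are exactly the spaces $\E_\Lambda(\R)$. In particular, the smooth solutions of a convolution equation
\begin{equation}\label{conv}
\mu*f=0,\qquad 0\ne\mu\in\E'(\R),
\end{equation}
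form such a space. Each $f\in\E_\Lambda(\R)$ has a formal expansion
\begin{equation}\label{series}
f\sim\sum_{\lambda\in\Lambda}f_\lambda,\qquad f_\lambda(t)=p_\lambda(t)e^{i\lambda t},\quad \deg p_\lambda<m(\lambda).
\end{equation}
Schwartz recovered $f$ from (\ref{series}) by two operations: the terms are collected in groups, and an Abel summation procedure is applied (see also \cite{Kah}). The first operation is unavoidable, because very close exponents produce large terms that cancel. We study whether the second one is ever needed.

L.~Ehrenpreis \cite{Ehr} removed the Abel summation for equations (\ref{conv}) in which the Fourier transform of $\mu$ is {\it slowly decreasing}. This means that, for some $A$, its modulus exceeds $(A+|x|)^{-A}$ somewhere within distance $A\log(2+|x|)$ of each real $x$. C.~A.~Berenstein and B.~A.~Taylor \cite{BT1}, \cite{BT2} developed this theory by means of interpolation, and N.~F.~Abuzyarova \cite{Ab2} studied such representations on an interval, again in terms of slowly decreasing functions. Slow decrease excludes every kernel $\mu\in C_0^\infty$. It also restricts the spectrum: by Jensen's formula it forces $m(\lambda)=O(|\im\lambda|+\log(2+|\lambda|))$. The theorems on equiconvergence of (\ref{series}) with trigonometric series, such as those of N.~Levinson \cite{Levinson} and A.~M.~Sedletskii \cite{Sed1}, \cite{Sed2}, likewise assume a special form of the exponents or of the kernel. To our knowledge, for a general spectrum there has been neither a proof of convergence nor a counterexample.

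We prove that Abel summation is never needed for smooth functions. For every $\Lambda$ and every $\varepsilon>0$ there is a set of radii $\mathcal R$, of lower density at least $1-\varepsilon$, such that
\begin{equation}\label{main}
\sum_{|\lambda|<R}f_\lambda\longrightarrow f\quad\text{in } C^\infty(\R)\quad\text{as } R\to\infty,\ R\in\mathcal R,
\end{equation}
for all $f\in\E_\Lambda(\R)$. For locally integrable solutions of (\ref{conv}), the same sums are equiconvergent with the Dirichlet integral (Theorem \ref{equi}). Hence the theorems of M.~Riesz and of Carleson and Hunt hold for all mean-periodic functions (Corollary \ref{cor1}). For $f\in\E_\Lambda(\alpha;\beta)$, a grouping that depends only on $\Lambda$ gives convergence on $(\alpha+L;\beta-L)$ (Theorem \ref{local}). Two examples show that $\varepsilon$ cannot be zero and that the margin $L$ cannot be reduced.

We work, as Schwartz did, with the entire functions vanishing on $\Lambda$. The classical proofs estimate one such function from below on a sequence of contours, and this is where slow decrease enters. However, the resolvent of differentiation can be computed from any function vanishing on $\Lambda$. The same independence underlies the Carleman transform of a mean-periodic function \cite{Kah}. We therefore choose a new function at each point of the contour. A dimension count, in the spirit of H.~J.~Landau's density theorems \cite{Lan}, shows that a good choice exists at many real points.

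Section 2 reduces the problem to lower bounds for an extremal function. These bounds are proved in Section 3. Section 4 contains the convergence theorems and the examples.

\section{Reduction to entire functions}

{\bf 1.} We write $z=x+iy$, $D=-i\,d/dt$ and $\hat k(z)=\int k(s)e^{isz}ds$. The space $PW_b$ consists of the functions $F=\hat k$, $k\in L^2(-b;b)$, with the norm $\|F\|$ of $L^2(\R)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{pw}
\|k\|_{L^1}\le\sqrt{b/\pi}\,\|F\|,\qquad |F(z)|\le\sqrt{b/\pi}\,\|F\|\,e^{b|y|}.
\end{equation}
We use the following classical facts \cite{Lev}. Let $0\ne F\in PW_b$ and $|F|\le1$ on $\R$. Then $|F(z)|\le e^{b|y|}$, and $|F'|\le b$ on $\R$. The function $F$ has $O(r)$ zeros in $|z|\le r$, and
\begin{equation}\label{poisson}
\int_\R\frac{\log|F(s)|}{1+s^2}\,ds>-\infty,\qquad
\log|F(z)|\le b|y|+\frac{|y|}{\pi}\int_\R\frac{\log|F(s)|}{|s-z|^2}\,ds\quad(y\neq0).
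\end{equation}
Since $F$ has completely regular growth,
\begin{equation}\label{crg}
\log|F(z)|\ge-b|y|-o(|z|)
\end{equation}
outside a family of discs, where the sum of the radii of the discs centred in $|z|\le r$ is $o(r)$.

Let $J_b$ be the subspace of those $F\in PW_b$ that vanish on $\Lambda$ with the multiplicities $m(\lambda)$. Equivalently, $F=\hat k$ and $k$ annihilates $\Exp\Lambda$. Translating and regularizing an annihilating distribution, we see that $J_b\ne\{0\}$ if $2b>L$. Our main object is the continuous function
$$
M_b(\zeta)=\max\{|F(\zeta)|:\ F\in J_b,\ \|F\|\le1\}.
$$
It vanishes on $\Lambda$, and $M_b^2\le b/\pi$ on $\R$.

\medskip
{\bf 2.} Let us recall how the terms of (\ref{series}) are defined. Suppose that $L<2a<|I|$ and $0\neq\varphi\in J_a$. Let $r_\lambda$ be the principal part of $1/\varphi$ at $\lambda\in\Lambda$. Then $\varphi r_\lambda=\hat k_\lambda\in PW_a$. The function $\hat k_\lambda-1$ vanishes at $\lambda$, and $\hat k_\lambda$ vanishes at the other points of $\Lambda$, with at least the prescribed multiplicities. Hence
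\begin{equation}\label{coef}
f_\lambda(t)=\int_{-a}^ak_\lambda(s)f(t+s)\,ds,\qquad f\in\Exp\Lambda.
\end{equation}
So the finite rank operator $f\mapsto f_\lambda$ is continuous in the topology of $L^1_{\rm loc}(I)$, and it extends uniquely to the closure of $\Exp\Lambda$ in that space. On $\E_\Lambda(I)$ it commutes with $D$. We set
$$
S_Rf=\sum_{|\lambda|<R}f_\lambda .
$$

\medskip
{\bf 3.} For $\zeta\notin\Lambda$ the operator $\zeta-D$ is invertible on $\Exp\Lambda$. Given $f\in\Exp\Lambda$, put $u_\zeta=(\zeta-D)^{-1}f$. The function $\zeta\mapsto u_\zeta(t)$ is rational, its poles lie in $\Lambda$, and its residue at $\lambda$ is $f_\lambda(t)$. For $d>0$ we compare $u_\zeta$ with two other solutions of the equation $(\zeta-D)v=f$:
$$
v^+_\zeta(s)=-i\int_{-d}^se^{i\zeta(s-\tau)}f(\tau)\,d\tau,\qquad
v^-_\zeta(s)=i\int_s^de^{i\zeta(s-\tau)}f(\tau)\,d\tau .
$$

\begin{proposition}\label{res}
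Let $f\in\Exp\Lambda$, $\pm\im\zeta\ge0$ and $M_d(\zeta)>0$. Then
$$
|v^\pm_\zeta(0)|\le\|f\|_{L^1(-d;d)},\qquad
|u_\zeta(0)-v_\zeta^\pm(0)|\le\frac{\sqrt{d/\pi}}{M_d(\zeta)}\,\|f\|_{L^1(-d;d)} .
$$
\end{proposition}

\begin{proof}
The exponential factor in the definition of $v^\pm_\zeta$ has modulus at most one. So $|v^\pm_\zeta|\le\|f\|_{L^1(-d;d)}$ on $[-d;d]$. Further, $u_\zeta(s)-v^\pm_\zeta(s)=ce^{i\zeta s}$ with a constant $c$. If $F=\hat k\in J_d$, then $k$ annihilates $u_\zeta$, and therefore $cF(\zeta)=-\int kv^\pm_\zeta\,ds$. Now we use (\ref{pw}) and take for $F$ the function extremal for $M_d(\zeta)$.
\end{proof}

\section{Lower bounds for functions vanishing on $\Lambda$}

{\bf 1.} We begin by showing that $M_b$ is large on average on the real axis.

\begin{lemma}\label{mean}
Let $2b>L$ and $-\infty<\alpha<\beta<\infty$. Then
$$
\liminf_{R\to\infty}\frac1{(\beta-\alpha)R}\int_{\alpha R}^{\beta R}M_b(x)^2dx\ \ge\ \frac{b-L/2}{\pi}.
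$$
\end{lemma}

\begin{proof}
Fix $a\in(L/2;b)$, $\varepsilon\in(0;1)$ and a non-zero $\varphi\in J_a$ with $|\varphi|\le1$ on $\R$. Put $\gamma=b-a$ and write
$$
\Delta=[\alpha R;\beta R]=[x_*-T;x_*+T].
$$
Let $x_1,\dots,x_N$ be the zeros of $\sin\gamma z$ with $|x_n-x_*|\le(1-\varepsilon)T$. Then $N=2\gamma(1-\varepsilon)T/\pi+O(1)$. Set $q=\lceil\varepsilon T\rceil$, and let $V$ be the space of the functions
$$
g(z)=\sum_{n=1}^Nc_n\frac{\sin\gamma z}{z-x_n},\qquad\text{where}\quad\sum_{n=1}^Nc_n(x_n-x_*)^j=0\quad\text{for }0\le j<q .
$$
We have $\varphi V\subset J_b$, $\dim\varphi V\ge N-q$ and $\|g\|^2=\pi\gamma\sum|c_n|^2$. We claim that, as $R\to\infty$,
\begin{equation}\label{conc}
\int_\Delta|F|^2dx\ge(1-o(1))\|F\|^2\qquad\text{uniformly in }F\in\varphi V.
\end{equation}

Let $g\in V$ and $\max_\R|g|=|g(x_0)|=1$. The conditions on $c_n$ give
$$
g(x)=\sum_nc_n\Big(\frac{x_n-x_*}{x-x_*}\Big)^q\,\frac{\sin\gamma x}{x-x_n}.
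$$
Hence
\begin{equation}\label{tail}
\sup_{\R\setminus\Delta}|g|+\|g\|_{L^2(\R\setminus\Delta)}\le C\sqrt T\,e^{-\varepsilon^2T}\|g\| .
\end{equation}
For large $R$ this implies first that $\|g\|^2\le4T$, and then that $x_0\in\Delta$.

Next we bound $\|\varphi g\|$ from below. Apply the second inequality of (\ref{poisson}) to $g$ at the points $x_0\pm iy$, add the results, divide by $y$ and let $y\to+0$. Since $\log|g(x_0+iy)g(x_0-iy)|=O(y^2)$, monotone convergence gives
$$
\int_\R\frac{\log(1/|g(x)|)}{(x-x_0)^2}\,dx\le\pi\gamma .
$$
So, for a fixed $\delta>0$, the mean value of $\log|g|$ over $[x_0-\delta R;x_0+\delta R]$ is at least $-\pi\gamma\delta R/2$. The first inequality of (\ref{poisson}) gives $\int_{-X}^X\log(1/|\varphi|)\,dx=o(X^2)$. Thus the mean value of $\log|\varphi|$ over the same segment is $-o(R)$, uniformly in $x_0\in\Delta$. By Jensen's inequality,
$$
\|\varphi g\|^2\ge2\delta R\exp\big(-\pi\gamma\delta R-o(R)\big).
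$$
On the other hand, (\ref{tail}) yields
$$
\int_{\R\setminus\Delta}|\varphi g|^2dx\le CT^2\exp\big(-\varepsilon^2(\beta-\alpha)R\big).
$$
Choosing $\delta$ with $\pi\gamma\delta<\varepsilon^2(\beta-\alpha)$, we obtain (\ref{conc}).

If $\{F_j\}$ is an orthonormal basis of $\varphi V$, then $M_b^2\ge\sum_j|F_j|^2$. Therefore $\int_\Delta M_b^2\,dx\ge(1-o(1))(N-q)$, and the lower limit in the lemma is at least $\gamma(1-\varepsilon)/\pi-\varepsilon/2$. Let $\varepsilon\to0$ and $a\to L/2$.
\end{proof}

{\bf 2.} We now pass from real points to circles. The {\it lower density} of a measurable set $\mathcal R\subset(0;\infty)$ is $\liminf_{X\to\infty}|\mathcal R\cap(0;X)|/X$.

\begin{theorem}\label{circles}
For every $\varepsilon\in(0;1)$ there are numbers $d>L$, $c>0$ and a set $\mathcal R$ of lower density at least $1-\varepsilon$ such that
$$
M_d(\zeta)\ge c\,e^{|\im\zeta|}\qquad\text{whenever }|\zeta|\in\mathcal R .
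$$
\end{theorem}

\begin{proof}
Put $b=4L/\varepsilon+1$. Let $\mathcal R$ be the set of all $R\ge1$ such that
\begin{gather}
M_b(R)^2\ge b/2\pi,\qquad M_b(-R)^2\ge b/2\pi,\label{good1}\\
\sum_{||\lambda|-R|\le t}m(\lambda)\le At\quad\text{for all }t>0.\label{good2}
\end{gather}
The constant $A$ is chosen below.

By Lemma \ref{mean} and the bound $M_b^2\le b/\pi$, the set of $x\in[-X;X]$ with $M_b(x)^2<b/2\pi$ has measure at most $(2L/b+o(1))X$. So (\ref{good1}) fails on a subset of $[1;X]$ of measure at most $(\varepsilon/2+o(1))X$.

The disc $|z|\le r$ contains $O(r)$ points of $\Lambda$, counted with multiplicity. For large $A$, the inequality (\ref{good2}) is therefore automatic when $t\ge R$. For $t<R\le X$ we apply the Hardy--Littlewood maximal inequality to the measure $\sum_{|\lambda|\le2X}m(\lambda)\delta_{|\lambda|}$. It shows that (\ref{good2}) fails on a subset of $[1;X]$ of measure at most $CX/A$. We fix $A$ with $C/A\le\varepsilon/2$. Then $\mathcal R$ has the required density.

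Let $|\zeta|=R\in\mathcal R$. We treat the first quadrant, the other three being symmetric. Put $h=\im\zeta$, so that $|\zeta-R|\le\sqrt2\,h$. By (\ref{good1}) and (\ref{pw}), there is $F\in J_b$ with
$$
\|F\|=\sqrt{\pi/b},\qquad|F(z)|\le e^{b|y|},\qquad|F(R)|\ge1/\sqrt2 .
$$
By Cauchy's estimates, $|F|\ge1/2$ in a disc $|z-R|\le\rho$, where $\rho>0$ depends only on $b$. This proves the assertion, for any $d\ge b$, if $|\zeta-R|\le\rho$.

Suppose that $|\zeta-R|>\rho$, so that $h>\rho/\sqrt2$. In the upper half-plane we factor
$$
e^{ibz}F=B_1B_2H .
$$
Here $B_1B_2$ is the finite Blaschke product over the zeros of $F$ in the disc $|z-\zeta|\le h/2$. The factor $B_1$ corresponds to the points of $\Lambda$ in this disc, taken $m(\lambda)$ times, and $B_2$ corresponds to the remaining zeros.

The function $w=-\log|H|$ is non-negative and superharmonic in the half-plane, and harmonic in that disc. By Harnack's inequality, $w\ge w(\zeta)/3$ for $|z-\zeta|\le h/4$. The minimum principle then gives
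$$
w(z)\ge\frac{w(\zeta)}3\min\Big\{1,\ \frac1{\log9}\log\Big|\frac{z-\bar\zeta}{z-\zeta}\Big|\Big\},\qquad y>0 .
$$
Take $z=R+i\rho$. At this point $w(z)\le b\rho+\log2$ and $|z-\zeta|^2\le8h^2$, whence
$$
\log\Big|\frac{z-\bar\zeta}{z-\zeta}\Big|=\frac12\log\Big(1+\frac{4\rho h}{|z-\zeta|^2}\Big)\ge\frac{\rho}{8h}.
$$
Thus $w(\zeta)\le C_1h$, with $C_1$ depending only on $b$. Next, (\ref{good2}) gives
$$
-\log|B_1(\zeta)|\le\sum_{|\lambda-\zeta|\le h/2}m(\lambda)\log\frac{3h}{|\lambda-\zeta|}\le\int_0^{3h}\frac{At}{t}\,dt=3Ah .
$$

The quotient $G=F/B_2$ is entire and has the same modulus as $F$ on $\R$. It still vanishes on $\Lambda$, so $G\in J_b$. Our estimates show that $|G(\zeta)|\ge e^{-(C_1+3A)h}$. Put $\kappa=C_1+3A+1$ and $d=b+\kappa$. Then $e^{-i\kappa z}G$ belongs to $J_d$, has norm $\sqrt{\pi/b}$, and has modulus at least $e^h$ at $\zeta$.
\end{proof}

{\bf 3.} If we give up circles, any $d>L$ will do. It is convenient here to replace the contour by a cut-off function. Below, $d\omega$ is area measure.

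\begin{theorem}\label{cutoff}
Let $d>L$. There are $c,C>0$ such that for every large $R$ there exists a compactly supported Lipschitz function $\chi$ on $\mathbb C$ with the following properties:

1) $\chi=1$ in the disc $|z|\le cR$;

2) on the open set $\{M_d<c\}$, the function $\chi$ takes only the values $0$ and $1$;

3) $\int|\nabla\chi|\,d\omega\le CR^2$.
\end{theorem}

\begin{proof}
Choose $b'$, $b$ with $L<2b'<2b<d$, and put $\eta=d-2b$. Fix $\delta\in(0;1)$ so small that $\pi d<\eta\cosh(\pi/4\delta)$. All constants below are independent of $R$. We first surround the origin by a barrier on which one of six functions from $J_d$ has modulus at least $1$.

{\it Vertical parts of the barrier.} By Lemma \ref{mean}, there are $\xi\in[R;2R]$ and $F\in J_{b'}$ with $\|F\|=1$ and $|F(\xi)|\ge c_1>0$. The modulus of
$$
F(z)\,\frac{\sin\big((b-b')(z-\xi)\big)}{z-\xi}
$$
attains its maximum over $\R$ at a point $x_0=\xi+O(1)$. Dividing by this maximum, we get a function $G\in J_b$ with
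$$
\|G\|\le C,\qquad\max_\R|G|=|G(x_0)|=1 .
$$
Set $F_1=e^{-i(b+\eta)z}G\in J_d$. Then $\log|F_1(z)|\le d\cdot y$ for $y\ge0$. Since $|G'(x_0)|\le b$,
\begin{equation}\label{start}
\log|F_1(x_0+iy)|\ge\eta y/2\qquad\text{for all small }y>0 .
\end{equation}

Consider the rectangle $Q=\{|x-x_0|<R/2,\ 0<y<\delta R\}$. Let $U$ be the component of $Q\cap\{|F_1|>1\}$ that contains the points in (\ref{start}). We claim that $\overline U$ meets the upper side of $Q$. The harmonic function
$$
p(z)=\frac{d\,\delta R}{\cosh(\pi/4\delta)}\,\sin\frac{\pi y}{2\delta R}\,\cosh\frac{\pi(x-x_0)}{2\delta R}
$$
is non-negative in $\overline Q$ and is at least $d\cdot y$ on the vertical sides. If the claim were false, we would have $\log|F_1|\le p$ on $\partial U$, and hence in $U$. But $p(x_0+iy)<\eta y/2$ by the choice of $\delta$, which contradicts (\ref{start}).

The same argument applies to $F_2=e^{i(b+\eta)z}G$ in the lower half-plane. The closures of the two components meet at $x_0$. For large $R$, their union is a continuum in the strip $R/3<x<3R$ that joins the lines $y=\pm\delta R$, and $\max(|F_1|,|F_2|)\ge1$ on it. Starting from $[-2R;-R]$, we obtain functions $F_3$, $F_4$ and a similar continuum in the strip $-3R<x<-R/3$.

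{\it Horizontal parts of the barrier.} Fix a non-zero $\varphi\in J_b$, and set $F_5=e^{-i(b+\eta)z}\varphi$, $F_6=e^{i(b+\eta)z}\varphi$. By (\ref{crg}), for large $R$ there is $Y\in(\delta R/2;\delta R)$ such that
$$
|F_5(x+iY)|\ge1,\qquad|F_6(x-iY)|\ge1\qquad\text{for }|x|\le3R .
$$

{\it The cut-off function.} Put $\Phi=\max_{j\le6}|F_j|$. The functions $F_j$ lie in $J_d$ and have bounded norms, so $\Phi\le CM_d$. Let
$$
Q_0=\{|x|<R/3,\ |y|<\delta R/2\},
$$
and let $\Omega$ be the union of the components of $\{\Phi<1\}$ that meet $Q_0$. A path that starts in $Q_0$ and leaves the rectangle $\{|x|<3R,\ |y|<Y\}$ must meet one of the two segments or one of the two continua, where $\Phi\ge1$. Hence $\Omega$ lies in this rectangle.

Take $\chi_0\in C_0^\infty(Q_0)$ with $0\le\chi_0\le1$, $|\nabla\chi_0|\le C/R$ and $\chi_0=1$ for $|z|\le\delta R/4$. Define
$$
\theta=\min\{1,\max\{0,-1-\log\Phi\}\},\qquad\chi=\theta\,\mathbf 1_\Omega+(1-\theta)\chi_0 .
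$$
The function $\theta$ is locally Lipschitz and vanishes near $\partial\Omega$, where $\Phi=1$. So $\chi$ is Lipschitz, with support in $|z|\le4R$. On $Q_0$ we have $\theta\,\mathbf 1_\Omega=\theta$, which gives 1). Where $\Phi<e^{-2}$ we have $\chi=\mathbf 1_\Omega$, which gives 2) for small $c$.

Finally, $|\nabla\theta|\le\sum_j|F_j'/F_j|$ almost everywhere. Each $F_j$ satisfies $|F_j(z)|\le Ce^{d|z|}$ and has modulus at least $1$ at some point of the disc $|z|\le4R$. By Jensen's formula and the Borel--Carath\'eodory inequality (see \cite[\S3.9]{Tit}), in this disc
$$
\frac{F_j'(z)}{F_j(z)}=\sum_\nu\frac1{z-z_\nu}+O(1),
$$
where the sum runs over $O(R)$ zeros of $F_j$. The integral of $|z-z_\nu|^{-1}$ over the disc is $O(R)$. This proves 3).
\end{proof}

\section{Dual assertions on mean-periodic functions}

{\bf 1.} The following theorem is the counterpart of Theorem \ref{circles}.

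\begin{theorem}\label{equi}
For every $\varepsilon\in(0;1)$ there are $d>L$, $C>0$ and a set $\mathcal R$ of lower density at least $1-\varepsilon$, depending only on $\Lambda$ and $\varepsilon$, with the following property. Let $\beta-\alpha>2d$, let $f$ belong to the closure of $\Exp\Lambda$ in $L^1_{\rm loc}(\alpha;\beta)$, and put
$$
\sigma_Rf(t)=\int_{-d}^df(t+\tau)\,\frac{\sin R\tau}{\pi\tau}\,d\tau .
$$
Then, for $R\in\mathcal R$ and $t\in(\alpha+d;\beta-d)$,
\begin{equation}\label{bound}
|S_Rf(t)-\sigma_Rf(t)|\le C\|f\|_{L^1(t-d;t+d)} .
\end{equation}
Moreover, $S_Rf-\sigma_Rf\to0$ uniformly on compact subsets of $(\alpha+d;\beta-d)$ as $R\to\infty$, $R\in\mathcal R$.
\end{theorem}

\begin{proof}
Take $d$ and $\mathcal R$ from Theorem \ref{circles}. By continuity and translation invariance, it suffices to prove (\ref{bound}) for $f\in\Exp\Lambda$ and $t=0$. In that case
$$
S_Rf(0)=\frac1{2\pi i}\oint_{|\zeta|=R}u_\zeta(0)\,d\zeta .
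$$
Replace $u_\zeta$ by $v^+_\zeta$ on the upper semicircle and by $v^-_\zeta$ on the lower one. By Proposition \ref{res} and Theorem \ref{circles}, the error is at most a constant times
$$
\|f\|_{L^1(-d;d)}\int_0^{2\pi}e^{-R|\sin\vartheta|}R\,d\vartheta\le2\pi\|f\|_{L^1(-d;d)} .
$$
The functions $v^\pm_\zeta(0)$ are entire in $\zeta$, so both semicircles can be deformed onto the diameter. The new integral equals
$$
\frac1{2\pi i}\int_{-R}^R\big(v^-_x(0)-v^+_x(0)\big)\,dx=\frac1{2\pi}\int_{-R}^R\int_{-d}^de^{-ix\tau}f(\tau)\,d\tau\,dx=\sigma_Rf(0).
$$
This proves (\ref{bound}).

For $f\in\Exp\Lambda$ we have $S_Rf=f$ when $R$ is large, and $\sigma_Rf\to f$ locally uniformly because $f$ is smooth. The last assertion follows from this and (\ref{bound}) by approximation.
\end{proof}

\begin{corollary}\label{cor1}
Let $\mathcal R$ be as in Theorem \ref{equi}, and let $R\to\infty$ in $\mathcal R$.

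1) For every $f\in\E_\Lambda(\R)$ we have $S_Rf\to f$ in $C^\infty(\R)$. Thus the exponential monomials form a basis with brackets in every proper closed translation-invariant subspace of $C^\infty(\R)$.

2) Suppose that $\E_\Lambda(\R)$ is the space of smooth solutions of (\ref{conv}). For every distribution solution $f$ we have $S_Rf\to f$ in the sense of distributions. If $f\in L^p_{\rm loc}(\R)$, $1<p<\infty$, then $S_Rf\to f$ in $L^p_{\rm loc}(\R)$ and almost everywhere.
\end{corollary}

\begin{proof}
1) Apply Theorem \ref{equi} to all derivatives of $f$. The expansion is unique because the operators $f\mapsto f_\lambda$ are continuous.

2) Define $f_\lambda$ by the convolution (\ref{coef}). For $\psi\in C_0^\infty(\R)$ we have $f*\psi\in\E_\Lambda(\R)$ and $(f*\psi)_\lambda=f_\lambda*\psi$. So $f_\lambda$ has the form (\ref{series}), and the first assertion follows from 1). A locally integrable solution is the limit in $L^1_{\rm loc}$ of its regularizations, so Theorem \ref{equi} applies to it. If it lies in $L^p_{\rm loc}$, then $\sigma_Rf\to f$ in $L^p_{\rm loc}$ and almost everywhere. This follows from the localization principle and the theorems of M.~Riesz and of Carleson and Hunt \cite{Hunt}.
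\end{proof}

{\bf 2.} From Theorem \ref{cutoff} we obtain the local result.

\begin{theorem}\label{local}
There are finite sets $\Lambda_1\subset\Lambda_2\subset\dots$, with union $\Lambda$, having the following property. If $\beta-\alpha>2L$ and $f\in\E_\Lambda(\alpha;\beta)$, then
$$
\sum_{\lambda\in\Lambda_k}f_\lambda\longrightarrow f\qquad\text{in }C^\infty(\alpha+L;\beta-L).
$$
\end{theorem}

\begin{proof}
Let $d>L$, and let $\chi$ be given by Theorem \ref{cutoff}. Near each point of $\Lambda\cup\{0\}$ it is identically $0$ or identically $1$. For $f\in\Exp\Lambda$ and fixed $t$, consider the rational function
$$
r(\zeta)=u_\zeta(t)-\sum_{j=0}^2\frac{D^jf(t)}{\zeta^{j+1}}=\zeta^{-3}\big((\zeta-D)^{-1}D^3f\big)(t).
$$
Since $\chi(0)=1$, the Cauchy--Green formula gives
$$
\sum_{\chi(\lambda)=1}f_\lambda(t)-f(t)=-\frac1\pi\int r\,\frac{\partial\chi}{\partial\bar\zeta}\,d\omega .
$$
Only the points with $|\zeta|\ge cR$ and $M_d(\zeta)\ge c$ contribute to the integral. At these points Proposition \ref{res}, applied to a translate of $D^3f$, yields
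$$
|r(\zeta)|\le CR^{-3}\|f'''\|_{L^1(t-d;t+d)}.
$$
By property 3), the modulus of the integral is at most $C_dR^{-1}\|f'''\|_{L^1(t-d;t+d)}$.

Now take $d=d_k=L+1/k$ and $\Lambda_k=\{\lambda\in\Lambda:\chi(\lambda)=1\}$. We choose $R=R_k$ so large that $C_d/R\le2^{-k}$ and that the disc $|z|\le cR$ contains both $\Lambda_{k-1}$ and the disc $|z|\le k$. Then
$$
\Big|f(t)-\sum_{\lambda\in\Lambda_k}f_\lambda(t)\Big|\le2^{-k}\,\|f'''\|_{L^1(t-d_k;t+d_k)} .
$$
By continuity, this inequality holds for all $f\in\E_\Lambda(\alpha;\beta)$ whenever $[t-d_k;t+d_k]\subset(\alpha;\beta)$. We apply it to all derivatives of $f$.
\end{proof}

Theorem \ref{local} also applies to closed $D$-invariant subspaces $W\subset C^\infty(I)$ on which $D$ has discrete spectrum $\Lambda$. Let $I_W$ be the smallest relatively closed subinterval of $I$ such that $W$ contains all functions vanishing on it with all derivatives. If $|I_W|>L$, these functions together with $\Exp\Lambda$ span a dense subspace of $W$ (\cite[Theorem 1.1]{ABB}, \cite[Theorem 5]{Ab1}). Restricting to the interior of $I_W$, we obtain the following.

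\begin{corollary}
The grouped series of every $f\in W$ converges to $f$, locally uniformly with all derivatives, on the set of points of $I_W$ at distance greater than $L$ from its endpoints.
\end{corollary}

{\bf 3.} We finish with two examples. In both we use the following consequence of the Beurling--Malliavin theorem \cite{BM}, in the form given by R.~Redheffer \cite{Red}. Let $\lambda_1,\lambda_2,\dots$ be the points of $\Lambda$, repeated according to multiplicity, and let $s>0$. Then
\begin{equation}\label{bm}
\sum_j\Big|\frac1{\lambda_j}-\frac sj\Big|<\infty\quad\Longrightarrow\quad L\le2\pi s .
\end{equation}

{\bf Example 1.} {\it There is a real spectrum for which (\ref{main}) does not hold with any set $\mathcal R$ of density one.}

For $k\ge1$ let $N_k$ be the largest power of $2$ dividing $k$. Let $\Lambda$ consist of the simple points $k^2+l/N_k$, $0\le l<k$. In increasing order they satisfy $\lambda_j=2j+O(\sqrt j)$, so $L\le\pi$ by (\ref{bm}).

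Suppose that (\ref{main}) holds for all $f\in\E_\Lambda(\R)$. By the Banach--Steinhaus theorem, there are $C$, $m$, $T$ with
$$
|S_Rf(0)|\le C\|f\|_{C^m[-T;T]},\qquad R\in\mathcal R,\quad f\in\Exp\Lambda .
$$
Fix a power of two $N\ge2T$. Let $N_k=N$ and $k^2<R\le k^2+k/(3N)$, and let $\lambda$ be the largest point of $\Lambda$ below $R$. The function
$$
f(t)=e^{i\lambda t}\big(1-e^{it/N}\big)^{\lfloor k/2\rfloor}
$$
belongs to $\Exp\Lambda$. We have $S_Rf(0)=1$, while $\|f\|_{C^m[-T;T]}=O(k^{2m}2^{-k/2})$. So $R\notin\mathcal R$ if $k$ is large. The excluded intervals have density $1/(12N^2)>0$.

\medskip
{\bf Example 2.} {\it There is a spectrum with $L=2\pi$ having the following property. For every $t_0\in(0;L)$ and every increasing sequence of finite sets $\Lambda_j$ with union $\Lambda$, the sums
$$
P_jf=\sum_{\lambda\in\Lambda_j}f_\lambda(t_0)
$$
are unbounded for some $f\in\E_\Lambda(0;\infty)$.}

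For each $k\ge1$ we put into $\Lambda$ the point $\mu_k=k^4+ik$ with multiplicity $k^2$, and the simple points of the block
$$
B_k=\{n+ik:\ n\in\mathbb Z,\ k^4<n<(k+1)^4\}.
$$
Ordered by real parts, these points satisfy $\lambda_j=j+O(j^{3/4})$. So $L\le2\pi$ by (\ref{bm}). We prove the divergence for every $t_0\in(0;2\pi)$. Theorem \ref{local} then shows that $L=2\pi$.

If the sums were bounded for every $f$, the Banach--Steinhaus theorem would give $C$, $m$ and $T>t_0$ such that
\begin{equation}\label{bs}
|P_jf|\le C\|f\|_{C^m[0;T]}\qquad\text{for all }j\text{ and all }f\in\Exp\Lambda .
\end{equation}

First let $\lambda$ be a simple point with $|\lambda-\mu_k|\le3k^{3/2}$, and consider
$$
f(t)=e^{i\lambda t}-e^{i\mu_kt}\sum_{l<k^2}\frac{\big(i(\lambda-\mu_k)t\big)^l}{l!}.
$$
By the estimate for the remainder of the exponential series, $\|f\|_{C^m[0;T]}\le e^{-k^2}$ for large $k$. If exactly one of the points $\lambda$, $\mu_k$ belongs to $\Lambda_j$, then $|P_jf|\ge e^{-2\pi k}-e^{-k^2}$, contrary to (\ref{bs}). Thus, for large $k$, no set $\Lambda_j$ separates such a point $\lambda$ from $\mu_k$.

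Now let $k=k(j)$ be the largest index with $\mu_k\in\Lambda_j$. Then $k\to\infty$ as $j\to\infty$. For large $j$, the set $\Lambda_j$ contains all points of $B_k$ within distance $3k^{3/2}$ of $\mu_k$, and none within that distance of $\mu_{k+1}$. Let $n+ik$ be the rightmost point of $B_k\cap\Lambda_j$. Then $n+l+ik\in B_k$ for all integers $l$ with $|l|\le k^{3/2}$.

Fix $t_1\in(t_0;2\pi)$. Let $\mathcal G$ be the space of $2\pi$-periodic functions $p=\sum p_le^{ilt}$ that vanish near $[0;t_1]$ and satisfy $p_l=O(e^{-|l|^{3/4}})$. It is non-zero because Gevrey classes are non-quasianalytic. We claim that the sequences $(p_l)_{l\le0}$, $p\in\mathcal G$, are dense in $\ell^1$. Suppose that a bounded sequence $(c_l)_{l\le0}$ annihilates them. Translating $p$, we get $\sum_{l\le0}c_lp_le^{ils}=0$ for small real $s$. By the boundary uniqueness theorem for analytic functions, $c_lp_l=0$ for all $l\le0$. Since $\mathcal G$ is invariant under multiplication by $e^{\pm it}$, all $c_l$ vanish, and the claim follows. In particular, we can fix $p\in\mathcal G$ with
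$$
c_*=|p_0|-\sum_{l<0}|p_l|>0 .
$$

The function
$$
f(t)=e^{i(n+ik)t}\sum_{|l|\le k^{3/2}}p_le^{ilt}
$$
belongs to $\Exp\Lambda$. The sum $P_jf$ contains the term with $l=0$ and no term with $l>0$. Hence $|P_jf|\ge c_*e^{-kt_0}$. On the other hand, $p$ vanishes on $[0;t_1]$, and the omitted part of its Fourier series is $O(e^{-k^{9/8}/2})$ in $C^m$. Therefore
$$
\|f\|_{C^m[0;T]}=O\big(k^{4m}e^{-kt_1}\big).
$$
As $t_1>t_0$, this contradicts (\ref{bs}) for large $j$.

\begin{thebibliography}{99}

\bibitem{Schw} L. Schwartz. {\it Th\'eorie g\'en\'erale des fonctions moyenne-p\'eriodiques.} Ann. of Math. 1947. V. 48. Pp. 857--929.

\bibitem{Kah} J.-P. Kahane. {\it Lectures on mean periodic functions.} Tata Institute of Fundamental Research. Bombay. 1959.

\bibitem{Ehr} L. Ehrenpreis. {\it Solution of some problems of division. IV.} Amer. J. Math. 1960. V. 82. Pp. 522--588.

\bibitem{BT1} C.A. Berenstein, B.A. Taylor. {\it A new look at interpolation theory for entire functions of one variable.} Adv. Math. 1979. V. 33. Pp. 109--143.

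\bibitem{BT2} C.A. Berenstein, B.A. Taylor. {\it Mean-periodic functions.} Internat. J. Math. Math. Sci. 1980. V. 3. Pp. 199--235.

\bibitem{Ab2} N.F. Abuzyarova. {\it Representation of invariant subspaces of the Schwartz space.} Sb. Math. 2022. V. 213. No. 8.

\bibitem{Levinson} N. Levinson. {\it Gap and density theorems.} AMS. New York. 1940.

\bibitem{Sed1} A.M. Sedletskii. {\it On biorthogonal expansions in exponential functions.} Math. USSR-Izv. 1972. V. 6. Pp. 579--586.

\bibitem{Sed2} A.M. Sedletskii. {\it Equiconvergence and equisummability of nonharmonic Fourier expansions with ordinary trigonometric series.} Math. Notes. 1975. V. 18. Pp. 586--591.

\bibitem{Lan} H.J. Landau. {\it Necessary density conditions for sampling and interpolation of certain entire functions.} Acta Math. 1967. V. 117. Pp. 37--52.

\bibitem{Lev} B.Ya. Levin. {\it Distribution of zeros of entire functions} (revised edition). AMS. Providence. 1980.

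\bibitem{Tit} E.C. Titchmarsh. {\it The theory of the Riemann zeta-function} (second edition). Oxford Univ. Press. 1986.

\bibitem{Hunt} R.A. Hunt. {\it On the convergence of Fourier series.} In: Orthogonal expansions and their continuous analogues. Southern Illinois Univ. Press. 1968. Pp. 235--255.

\bibitem{ABB} A. Aleman, A. Baranov, Yu. Belov. {\it Subspaces of $C^\infty$ invariant under the differentiation.} J. Funct. Anal. 2015. V. 268. Pp. 2421--2439.

\bibitem{Ab1} N.F. Abuzyarova. {\it Spectral synthesis for the differentiation operator in the Schwartz space.} {\tt arXiv:1601.01521}.

\bibitem{BM} A. Beurling, P. Malliavin. {\it On the closure of characters and the zeros of entire functions.} Acta Math. 1967. V. 118. Pp. 79--93.

\bibitem{Red} R.M. Redheffer. {\it Completeness of sets of complex exponentials.} Adv. Math. 1977. V. 24. Pp. 1--62.

\end{thebibliography}
\end{document}
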